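# An Exact Existence Criterion for Mean Field Equilibrium in Dynamic Games with Complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adlakha and Johari studied stochastic games with strategic complementarities in which states and actions are scalar and bounded, and gave sufficient conditions for a mean field equilibrium to exist. We give a necessary and sufficient condition, valid on partially ordered Polish state spaces with multidimensional actions and without continuity in the population state. An equilibrium exists if and only if the population dynamics under one arbitrarily chosen nondecreasing strategy have an invariant distribution. Every equilibrium, including a randomized one, lies between two pure monotone equilibria. On a finite state space, all games with regenerating dynamics have an equilibrium if and only if the order is connected. We also treat the multidimensional separable games left open by Adlakha and Johari. For coordinatewise dynamics and smooth increasing costs, existence is guaranteed exactly when the cost is additive.

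## 1. Introduction

In a mean field equilibrium, each player optimizes against a fixed population state, and the resulting play reproduces that state. Adlakha and Johari (2010), henceforth AJ, showed that strategic complementarities can replace continuity in proving that such an equilibrium exists. Their main theorem (Theorem 2 of the preprint, to which we refer throughout) applies Tarski's theorem to the lattice of distributions on a compact subset of the real line. The following models fall outside that setting.

**Example 1 (Several defenses).** Each user of a network invests in several defenses, and an insurance discount applies once adoption passes a threshold. The state is a vector, so distributions do not form a lattice. The threshold makes payoffs discontinuous.

**Example 2 (Unordered characteristics).** A firm has a quality level and a randomly changing location. Locations are not ranked, so there is no lowest or highest state from which to start a monotone iteration.

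We determine when equilibria exist in models of this kind.

1. *An exact criterion.* Fix any nondecreasing strategy. An equilibrium exists if and only if the population has an invariant distribution when everyone uses that strategy (Theorem 1). Existence therefore does not depend on payoffs or on the discount factor. The state space need not be compact or a lattice, noise need not be countable, and players may interact through both states and actions.

2. *Bounds on all equilibria.* AJ's smallest and largest equilibria are extremal among equilibria with nondecreasing strategies. We remove this restriction and also allow randomization (Corollary 1).

3. *Existence without an extreme state.* If the dynamics regenerate, connectedness of the order can replace a least state (Theorem 2). This rests on a fixed point theorem for discontinuous monotone maps that assumes no point comparable with its image (Proposition 2).

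4. *Separable games.* AJ leave the multidimensional version of their separable model open. We prove it for additive costs, and show that it fails for every nonadditive cost with continuous positive marginal costs (Theorem 3).

Section 2 gives the model, and Sections 3–5 present the results. Section 6 states the question we could not settle. Proofs are in the appendices.

We close with related work. AJ sketch a multidimensional extension for jointly continuous primitives on a compact lattice. Balbus et al. (2022) treat multidimensional types and time-varying population states under order-continuity assumptions. Dianetti et al. (2022) dispense with continuity when the distributions form a complete lattice, and Dianetti (2022) treats multidimensional finite-horizon diffusions using a lattice of processes. Light and Weintraub (2022) need no complementarities, but require compactness, joint continuity and unique optimal actions. Light (2023) and Kamihigashi and Stachurski (2026) study invariant distributions and stability of nonlinear Markov dynamics.

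Several of our tools are known. Fixed point theorems without lattices, starting from a point comparable with its image, go back to Abian and Brown (1961) and Markowsky (1976). They are used or extended by Hopenhayn and Prescott (1992), Acemoglu and Jensen (2015), Sabarwal (2025) and Che et al. (2026). Passing fixed points along a sequence of comparable maps is a classical device (Rival 1976, Baclawski and Björner 1979). The dynamic programming step follows Topkis (1998), Smith and McCardle (2002) and AJ. To our knowledge the criterion, the regeneration theorem and the characterization of costs are new.

## 2. Model and Definitions

### 2.1. Stochastic Games

*States.* The state space $X$ is a Polish space with a closed partial order.

*Actions.* In state $x$ a player chooses from a nonempty compact set $A(x)\subset\mathsf A$, where $\mathsf A$ is a compact sublattice of $\mathbb R^k$. The graph $G=\{(x,a):a\in A(x)\}$ is Borel.

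*Population state.* A population state is a Borel probability measure $\sigma$ on $X\times\mathsf A$, with state marginal $\sigma_X$. Interaction through states alone, or actions alone, is a special case.

*Payoffs and transitions.* For each $\sigma$, the payoff $\pi(x,a,\sigma)$ is bounded and Borel on $G$, and the next state is drawn from a Borel kernel $\mathbf P(\cdot\mid x,a,\sigma)$. The discount factor is $\beta\in(0,1)$. We assume no continuity or measurability in $\sigma$.

A *strategy* is a Borel map $\mu$ with $\mu(x)\in A(x)$. For a distribution $f$ on $X$, let $f\otimes\mu$ be the law of $(x,\mu(x))$ when $x\sim f$, and let
$$Q_{\mu,\sigma}f=\int \mathbf P(\cdot\mid x,\mu(x),\sigma)\,f(dx).$$

### 2.2. Mean Field Equilibrium

Starting from $V_0=0$, define
$$W_n(x,a,\sigma)=\pi(x,a,\sigma)+\beta\int V_n(y\mid\sigma)\,\mathbf P(dy\mid x,a,\sigma),\qquad V_{n+1}(x\mid\sigma)=\sup_{a\in A(x)}W_n(x,a,\sigma).$$
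For fixed $\sigma$ these converge uniformly, to limits $W$ and $V$. The following assumption is in force throughout.

**Assumption 1.** For each $\sigma$, every $V_n(\cdot\mid\sigma)$ is Borel, and $W(x,\cdot,\sigma)$ is upper semicontinuous on $A(x)$.

By Lemma 2, it holds if either of the following is true for each $\sigma$.

- **(R1)** $\pi$ is upper semicontinuous in $a$, and $\int v\,d\mathbf P$ is continuous in $a$ for every bounded Borel $v$.
- **(R2)** $G$ is closed, $\pi$ is upper semicontinuous in $(x,a)$, and $\mathbf P$ is weakly continuous in $(x,a)$.

Then $V$ solves Bellman's equation, and the set of optimal actions
$$\Omega(x,\sigma)=\arg\max_{a\in A(x)}W(x,a,\sigma)$$
is nonempty and compact. We allow players to randomize, as in Jovanovic and Rosenthal (1988).

**Definition 1.** A population state $\sigma$ is a *mean field equilibrium* if it is concentrated on $\{(x,a):a\in\Omega(x,\sigma)\}$ and
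$$\sigma_X=\int\mathbf P(\cdot\mid x,a,\sigma)\,\sigma(dx,da).$$
It is *monotone* if $\sigma=\sigma_X\otimes\mu$ for a nondecreasing strategy $\mu$ with $\mu(x)\in\Omega(x,\sigma)$ for every $x$.

A monotone equilibrium is in particular an equilibrium in the sense of AJ.

### 2.3. Order-Theoretic Preliminaries

Products carry the product order. We write $f\preceq f'$ if $\int\phi\,df\le\int\phi\,df'$ for all bounded Borel nondecreasing $\phi$. On a Polish space with a closed order, $\preceq$ is a weakly closed partial order. Moreover, $f\preceq f'$ holds exactly when there is a coupling with $x\le x'$ almost surely (Kamae et al. 1977, Kamae and Krengel 1978).

Fix a set $\mathcal S$ of pairs of states that have a join and a meet, containing all comparable pairs. A function $v$ on $X$ is *supermodular* if $v(x\vee x')+v(x\wedge x')\ge v(x)+v(x')$ for $(x,x')\in\mathcal S$. A function $w$ on $G$ is *supermodular* if
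$$w(x\vee x',a\vee a')+w(x\wedge x',a\wedge a')\ge w(x,a)+w(x',a')$$
whenever $(x,x')\in\mathcal S$, $a\in A(x)$ and $a'\in A(x')$.

Taking $\mathcal S$ to be the comparable pairs allows any order on $X$. When $X$ is a lattice, taking all pairs leaves fewer test functions in condition 3 below; we use this in Section 5.

A function $w(x,a,\sigma)$ has *increasing differences* if $w(\cdot,\cdot,\sigma')-w(\cdot,\cdot,\sigma)$ is nondecreasing on $G$ whenever $\sigma\preceq\sigma'$.

The following form of the Abian–Brown theorem is used repeatedly.

**Lemma 1.** Let $C$ be a compact metrizable space with a closed partial order, and let $T:C\to C$ be nondecreasing.

(a) If $z\le Tz$, then $T$ has a fixed point above $z$ that lies below every $z'\ge z$ with $Tz'\le z'$. The order-reversed statement also holds.

(b) If $T':C\to C$ is nondecreasing and $T\le T'$ pointwise, then $T$ has a fixed point if and only if $T'$ does.

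## 3. Existence of Mean Field Equilibria

**Definition 2.** A *game with complementarities* satisfies the following conditions.

1. *Actions.* If $(x,x')\in\mathcal S$, $a\in A(x)$ and $a'\in A(x')$, then $a\vee a'\in A(x\vee x')$ and $a\wedge a'\in A(x\wedge x')$.
2. *Payoff.* $\pi$ is supermodular on $G$ and has increasing differences.
3. *Kernel.* $\mathbf P$ is $\preceq$-nondecreasing in $(x,a,\sigma)$. For each bounded Borel nondecreasing supermodular $v$, the function $\int v\,d\mathbf P$ is supermodular on $G$ and has increasing differences.
4. *Higher states are no worse.* For $x\le x'$, $a\in A(x)$ and any $\sigma$, some $a'\in A(x')$ satisfies $a'\ge a$ and $\pi(x',a',\sigma)\ge\pi(x,a,\sigma)$.
5. *Drift.* There are $L:X\to[0,\infty)$ with compact sublevel sets, $\gamma\in[0,1)$ and $b\ge0$ such that $\int L\,d\mathbf P(\cdot\mid x,a,\sigma)\le\gamma L(x)+b$ for all $(x,a)\in G$ and all $\sigma$.

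For compact $X$, condition 5 holds with $L=0$. AJ's games satisfy conditions 1–5, and only condition 4 needs comment. If $a\in A(x')$, take $a'=a$. Otherwise every element of $A(x')$ exceeds $a$, and a maximizer of $\pi(x',\cdot,\sigma)$ works, because AJ assume that the maximal one-period payoff is nondecreasing in the state.

Assumption 1 also adds nothing to what AJ's proof uses. Monotone functions on the line are Borel, and their argument relies on continuity of $W$ in $a$. That continuity does not follow from their stated hypotheses, however, and some such assumption is needed.

**Example 3.** Let $X=A(x)=[0,1]$, $\mathbf P=\delta_a$, $\pi=\mathbf 1\{x>1/2\}-a$ and $\beta=3/4$. All the conditions in AJ's definition hold. A player must maximize $\frac34\mathbf 1\{a>1/2\}-a$, whose supremum is not attained. So there is no equilibrium.

For a nondecreasing strategy $\mu$, define
$$N_\mu f=Q_{\mu,\,f\otimes\mu}f .$$
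This is the law of motion of a population that follows $\mu$ mechanically. One available choice is $\mu_0(x)=\min A(x)$.

**Theorem 1.** Consider a game with complementarities, and let $\mu$ be any nondecreasing strategy. The following are equivalent.

(a) There is a mean field equilibrium.

(b) There is a monotone mean field equilibrium.

(c) $N_\mu$ has a fixed point.

(d) Some $f$ with $\int L\,df<\infty$ is comparable with $N_\mu f$.

Moreover, every mean field equilibrium lies between two monotone ones.

### 3.1. Theorem 1: Proof Sketch

The steps below are carried out in Appendix B.

*Step 1.* The least and greatest optimal actions, $\underline\mu_\sigma(x)$ and $\overline\mu_\sigma(x)$, are nondecreasing in $(x,\sigma)$ (Lemmas 3 and 4).

*Step 2.* AJ map a population state to an extremal invariant distribution, which need not exist here. We advance the population by one period instead:
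$$\underline T\sigma=(Q_{\underline\mu_\sigma,\sigma}\sigma_X)\otimes\underline\mu_\sigma,\qquad \overline T\sigma=(Q_{\overline\mu_\sigma,\sigma}\sigma_X)\otimes\overline\mu_\sigma .$$
These maps are nondecreasing, and their fixed points are monotone equilibria.

*Step 3.* Every equilibrium satisfies $\underline T\sigma\preceq\sigma\preceq\overline T\sigma$, whether or not it is monotone (Lemma 6).

*Step 4.* Optimal play and mechanical play both dominate $\mu_0$. Lemma 1 therefore carries fixed points between them.

### 3.2. Largest and Smallest Equilibria

**Corollary 1.** If $X$ has a least element, then a game with complementarities has a monotone equilibrium that lies below every mean field equilibrium. If $X$ has a greatest element, it has a monotone equilibrium that lies above every mean field equilibrium.

For compact $X\subset\mathbb R$ this gives AJ's existence theorem, and shows that their extremal equilibria bound all equilibria.

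## 4. State Spaces Without Extreme Elements

The criterion is often easy to check when $X$ has no least or greatest element.

**Proposition 1.** A game with complementarities has a monotone equilibrium if either of the following holds for some nondecreasing strategy $\mu$.

(a) The map $(x,f)\mapsto\mathbf P(\cdot\mid x,\mu(x),f\otimes\mu)$ is weakly continuous.

(b) Some Markov kernel $R$ satisfies $R(\cdot\mid x)\preceq\mathbf P(\cdot\mid x,\mu(x),\sigma)$ for all $x$ and $\sigma$, and has an invariant distribution $f$ with $\int L\,df<\infty$.

Neither condition restricts the payoff. Part (b) covers Example 2. Let $X=Y\times Z$ be compact, with states comparable only when their locations $z$ agree, and let $y_0$ be the least element of $Y$. If locations follow an exogenous kernel $R_Z$ with an invariant distribution, take $R=\delta_{y_0}\otimes R_Z$.

We now drop both continuity and the lower bound $R$. Let $d(x,x')$ be the least number of steps from $x$ to $x'$, where each step joins two comparable states. We call $X$ *connected* if $d$ is finite everywhere, and call $\sup d$ its *diameter*.

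A game *regenerates* if there are $\varepsilon>0$, a distribution $\nu$ and a nondecreasing strategy $\mu$ such that
$$\mathbf P(B\mid x,\mu(x),\sigma)\ge\varepsilon\,\nu(B)\quad\text{for all }x,\ \sigma\text{ and Borel }B.$$
This holds, for instance, if with probability $\varepsilon$ a player's state is redrawn from a fixed distribution.

**Theorem 2.** Let $X$ be compact.

(a) Suppose $X$ is connected and has finitely many minimal elements, or finitely many maximal elements. Then every regenerating game with complementarities on $X$ has a monotone equilibrium.

(b) If $X$ has infinite diameter, then some regenerating game with complementarities on $X$ has no equilibrium.

In particular, for finite $X$, all regenerating games with complementarities have an equilibrium if and only if $X$ is connected.

Part (a) follows from the next result. Its proof uses the regenerated mass to deform the given map into a constant one, through finitely many pointwise comparisons.

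**Proposition 2.** Let $X$ be compact and connected, with finitely many minimal elements. Let $S$ be a nondecreasing self-map of the distributions on $X$. Suppose there are $\varepsilon>0$ and a distribution $\nu$ with $(Sf)(B)\ge\varepsilon\nu(B)$ for all $f$ and all Borel $B$. Then $S$ has a fixed point.

## 5. Separable Stochastic Games

Linear dynamics generally violate condition 3 of Definition 2. In one dimension, AJ overcome this by treating the parameter of the kernel as the action. We consider the following multidimensional version of their model.

**Definition 3.** A *separable game with complementarities* has $X=\prod_{i=1}^nX_i$, with each $X_i\subset\mathbb R$ compact, and a fixed action set $\prod_{i=1}^nA_i$, with each $A_i$ a nondegenerate compact interval. Take $\mathcal S$ to be all pairs, and write $f=\sigma_X$.

1. The payoff is $v(x,f)-c(a)$. The utility $v$ is bounded, upper semicontinuous, nondecreasing and supermodular in $x$, and has increasing differences in $x$ and $f$. The cost $c$ is continuous, convex and nondecreasing.
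2. The kernel is $\mathbf P(\cdot\mid h(x,a),f)$, where $h(x,a)=(h_i(x_i,a_i))_{i\le n}$. Each $h_i$ is continuous, nondecreasing, supermodular, and concave in $a_i$.
3. For $\hat h$ in a compact box containing the range of $h$, the kernel $\mathbf P(\cdot\mid\hat h,f)$ is weakly continuous in $\hat h$ and nondecreasing in $(\hat h,f)$. For bounded Borel nondecreasing supermodular $u$, the integral $\int u\,d\mathbf P$ is supermodular in $\hat h$ and has increasing differences in $\hat h$ and $f$.

The main example is *truncated linear dynamics*. Here each $X_i$ is an interval, and the next state is the projection onto $X$ of $(\rho_ix_i+a_i+\xi_i)_{i\le n}$, where $\rho_i\ge0$ and the noise vector $\xi$ has any distribution. Translation and projection onto a box preserve joins and meets, so condition 3 holds. This is a natural model for Example 1.

**Theorem 3.** Fix a cost $c$ as in Definition 3.

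(a) If $c$ is additive, meaning $c(a)=\sum_ic_i(a_i)$, then every separable game with complementarities and cost $c$ has an equilibrium. There are a smallest and a largest equilibrium state distribution, and both arise from pure strategies.

(b) Suppose $c$ is continuously differentiable with strictly positive partial derivatives, and is not additive. Then some separable game with complementarities, with cost $c$ and deterministic truncated linear dynamics, has no equilibrium, even with randomization.

Part (b) includes submodular costs. Thus making the components of the action complements is not enough to extend AJ's scalar theorem.

## 6. Conclusion

Under complementarities, existence of a mean field equilibrium is a property of the dynamics alone, and it can be tested on a single strategy. When the test is passed, pure monotone equilibria exist and enclose all others.

One natural statement remains unproved. *Does every game with complementarities on a finite connected state space have an equilibrium, even without regeneration?* By Theorem 1, this asks whether every nondecreasing self-map of the distributions on a finite connected poset has a fixed point. We have neither a proof nor a counterexample.

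For infinite compact spaces the answer is no, even when the diameter is two. Let
$$X=\{(s+t,\,s-t):s\in\{0,2\},\ t\in\{0,1,\tfrac12,\tfrac13,\dots\}\}\subset\mathbb R^2 .$$
Keep $s$ fixed and move $t$ one place along the displayed list. These dynamics are nondecreasing and have no invariant distribution. Foss and Scheutzow (2024) give a similar example for monotone chains.

## Appendix A. Proofs: Section 2

We use the Arsenin–Kunugui theorem (Kechris 1995, Theorem 18.18): a Borel subset of $X\times\mathsf A$ with compact sections has a Borel projection onto $X$.

**Proof of Lemma 1.** (a) Let $D$ be the set of $w$ such that $z\le w\le Tw$, and such that $w\le z'$ whenever $z\le z'$ and $Tz'\le z'$. Then $z\in D$ and $T(D)\subset D$.

A nonempty chain in $D$, viewed as a net, has a cluster point $\bar w$. Since the order is closed, $\bar w$ is the supremum of the chain. Each $w$ in the chain satisfies $w\le Tw\le T\bar w$, so $\bar w\le T\bar w$ and $\bar w\in D$. By Zorn's lemma $D$ has a maximal element, and this is a fixed point.

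(b) If $z=Tz$, then $z\le T'z$. If $z=T'z$, then $Tz\le z$. Apply (a) in each case. ∎

**Lemma 2.** Each of (R1) and (R2) implies Assumption 1.

*Proof.* Assume (R1), and suppose $V_n$ is Borel. Then $W_n$ is Borel and upper semicontinuous in $a$. So $\{V_{n+1}\ge t\}$ is the projection of the Borel set $\{W_n\ge t\}$, which has compact sections, and $V_{n+1}$ is Borel.

Assume (R2), and suppose $V_n$ is upper semicontinuous. Then so is $W_n$, by the portmanteau theorem. So is $V_{n+1}$, because $G$ is closed and $\mathsf A$ is compact.

In both cases $W$ is a uniform limit of functions that are upper semicontinuous in $a$. ∎

## Appendix B. Proofs: Section 3

**Lemma 3.** $W$ is supermodular on $G$ and has increasing differences.

*Proof.* Fix $\sigma\preceq\sigma'$, and let primes on $\pi,\mathbf P,V_n,W_n$ denote evaluation at $\sigma'$. We show by induction that $V_n$ and $V_n'$ are nondecreasing and supermodular, and that $V_n'-V_n$ is nondecreasing. This is trivial for $n=0$.

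Suppose it holds for $n$. By conditions 2 and 3, $W_n$ and $W_n'$ are supermodular. Also
$$W_n'-W_n=(\pi'-\pi)+\beta\int(V_n'-V_n)\,d\mathbf P'+\beta\Big(\int V_n\,d\mathbf P'-\int V_n\,d\mathbf P\Big),$$
and each of the three terms is nondecreasing on $G$.

For $x\le x'$ and $a\in A(x)$, the action $a'$ in condition 4 satisfies $W_n(x',a')\ge W_n(x,a)$. So $V_{n+1}$ is nondecreasing. For $(x,x')\in\mathcal S$, condition 1 and supermodularity give
$$W_n(x,a)+W_n(x',a')\le V_{n+1}(x\vee x')+V_{n+1}(x\wedge x').$$
Taking suprema shows that $V_{n+1}$ is supermodular. The same arguments apply to $V'_{n+1}$.

Finally, let $x\le x'$, $a\in A(x)$ and $a'\in A(x')$. Add the inequalities
$$W_n(x,a)+W_n(x',a')\le W_n(x',a\vee a')+W_n(x,a\wedge a'),$$
$$(W_n'-W_n)(x,a)\le(W_n'-W_n)(x',a\vee a').$$
This gives
$$W_n'(x,a)+W_n(x',a')\le W_n'(x',a\vee a')+W_n(x,a\wedge a')\le V_{n+1}'(x')+V_{n+1}(x).$$
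Taking suprema shows that $V_{n+1}'-V_{n+1}$ is nondecreasing. This completes the induction, and the properties of $W_n$ pass to the limit. ∎

**Lemma 4.** The maps $\mu_0$, $\underline\mu_\sigma$ and $\overline\mu_\sigma$ are well-defined nondecreasing strategies. The last two are also nondecreasing in $\sigma$.

*Proof.* Let $x\le x'$, $\sigma\preceq\sigma'$, $a\in\Omega(x,\sigma)$ and $a'\in\Omega(x',\sigma')$. By Lemma 3,
$$\begin{aligned}0&\le W(x,a,\sigma)-W(x,a\wedge a',\sigma)\\&\le W(x',a\vee a',\sigma)-W(x',a',\sigma)\\&\le W(x',a\vee a',\sigma')-W(x',a',\sigma')\le0 .\end{aligned}$$
Hence $a\wedge a'\in\Omega(x,\sigma)$ and $a\vee a'\in\Omega(x',\sigma')$. So each $\Omega(x,\sigma)$ is a compact sublattice, and its least and greatest elements are nondecreasing in $(x,\sigma)$.

The set where the $i$th coordinate of $\overline\mu_\sigma$ is at least $t$ is the projection of $\{(x,a)\in G:W=V,\ a_i\ge t\}$. This is a Borel set with compact sections, so $\overline\mu_\sigma$ is Borel. The argument for $\underline\mu_\sigma$ is symmetric. For $\mu_0$, use $A(x)$ and condition 1 in place of $\Omega$. ∎

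Let $r_0=b/(1-\gamma)$. For $r\ge r_0$, put
$$\mathfrak F_r=\Big\{f:\int L\,df\le r\Big\},\qquad \mathfrak S_r=\{\sigma:\sigma_X\in\mathfrak F_r\}.$$
Both sets are tight and closed, hence compact. By condition 5, each $N_\mu$ maps $\mathfrak F_r$ into itself, and $\underline T$ and $\overline T$ map $\mathfrak S_r$ into itself.

**Lemma 5.** Every fixed point of $N_\mu$, and the state marginal of every equilibrium, lies in $\mathfrak F_{r_0}$.

*Proof.* Such an $f$ is invariant for a Markov kernel $K$ with $KL\le\gamma L+b$. For an equilibrium, obtain $K$ by disintegrating $\sigma$, using $\mu_0$ on the exceptional null set. Then $K^nL\le\gamma^nL+r_0$. By invariance and Jensen's inequality,
$$\int\min(L,m)\,df\le\int\min(\gamma^nL+r_0,m)\,df .$$
Let $n\to\infty$ and then $m\to\infty$. ∎

**Lemma 6.** The maps $\underline T$, $\overline T$ and $N_\mu$, for nondecreasing $\mu$, are nondecreasing. Fixed points of $\underline T$ and $\overline T$ are monotone equilibria. Every equilibrium $\sigma$ satisfies $\underline T\sigma\preceq\sigma\preceq\overline T\sigma$.

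*Proof.* Let $\mu\le\mu'$ be nondecreasing strategies, and let $f\preceq f'$ and $\sigma\preceq\sigma'$. Then
$$f\otimes\mu\preceq f'\otimes\mu'\qquad\text{and}\qquad Q_{\mu,\sigma}f\preceq Q_{\mu',\sigma'}f'.\tag{1}$$
Indeed, for nondecreasing $\phi$ the functions $\phi(x,\mu(x))$ and $\int\phi\,d\mathbf P(\cdot\mid x,\mu(x),\sigma)$ are nondecreasing in $x$, and they do not decrease when $(\mu,\sigma)$ is replaced by $(\mu',\sigma')$. Together with Lemma 4, (1) proves the first claim.

If $\overline T\sigma=\sigma$, taking marginals gives $\sigma_X=Q_{\overline\mu_\sigma,\sigma}\sigma_X$. Hence $\sigma=\sigma_X\otimes\overline\mu_\sigma$, and $\sigma$ is a monotone equilibrium.

Now let $\sigma$ be any equilibrium and put $f=\sigma_X$. Since $a\le\overline\mu_\sigma(x)$ holds $\sigma$-almost surely,
$$\sigma\preceq f\otimes\overline\mu_\sigma,\qquad f=\int\mathbf P(\cdot\mid x,a,\sigma)\,d\sigma\preceq Q_{\overline\mu_\sigma,\sigma}f .$$
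By (1), $\sigma\preceq\overline T\sigma$. The arguments for $\underline T$ are symmetric. ∎

**Proof of Theorem 1.** By Lemmas 5 and 6, Lemma 1(a) applies to any equilibrium in $\mathfrak S_{r_0}$. It gives a fixed point of $\overline T$ above that equilibrium and a fixed point of $\underline T$ below it. This proves the last assertion and the equivalence of (a) and (b).

Lemma 5 gives (c)⇒(d). Lemma 1(a) on $\mathfrak F_r$, with $r$ large, gives (d)⇒(c). By (1), $N_{\mu_0}\preceq N_\mu$. So Lemmas 1(b) and 5 show that (c) holds for $\mu$ if and only if it holds for $\mu_0$. We may therefore take $\mu=\mu_0$.

(a)⇒(d). Let $\sigma$ be an equilibrium and $f=\sigma_X$. Then $a\ge\mu_0(x)$ almost surely, so $f\otimes\mu_0\preceq\sigma$ and
$$N_{\mu_0}f\preceq\int\mathbf P(\cdot\mid x,a,\sigma)\,d\sigma=f .$$
Lemma 5 gives $\int L\,df<\infty$.

(c)⇒(b). Let $f=N_{\mu_0}f$ and $\sigma=f\otimes\mu_0$, which lies in $\mathfrak S_{r_0}$. Since $\mu_0\le\underline\mu_\sigma$, (1) gives
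$$\sigma=(Q_{\mu_0,\sigma}f)\otimes\mu_0\preceq\underline T\sigma .$$
By Lemma 1(a), $\underline T$ has a fixed point. ∎

**Proof of Corollary 1.** Let $x_0$ be the least state, and let $\sigma_0$ be the point mass at $(x_0,\mu_0(x_0))$. It lies below every population state concentrated on $G$, including $\underline T\sigma_0$ and every equilibrium.

Apply Lemma 1(a) on $\mathfrak S_r$ with $r=\max(r_0,L(x_0))$. The resulting fixed point of $\underline T$ lies below every equilibrium $\sigma$, because $\underline T\sigma\preceq\sigma$. For a greatest state, use $\max A(x)$ and $\overline T$. ∎

## Appendix C. Proofs: Section 4

**Proof of Proposition 1.** (a) Let $f_n\to f$ weakly, and let $\phi$ be bounded and continuous. The function
$$H(x,g)=\int\phi\,d\mathbf P(\cdot\mid x,\mu(x),g\otimes\mu)$$
is bounded and jointly continuous. So $H(\cdot,f_n)\to H(\cdot,f)$ uniformly on compact sets, and tightness gives $\int H(x,f_n)\,f_n(dx)\to\int H(x,f)\,f(dx)$. Thus $N_\mu$ is continuous on the compact convex set $\mathfrak F_{r_0}$. The Schauder–Tychonoff theorem gives condition (c) of Theorem 1.

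(b) We have $f=\int R(\cdot\mid x)\,f(dx)\preceq N_\mu f$, which is condition (d). ∎

**Proof of Proposition 2.** Call two nondecreasing self-maps of the distributions on $X$ *linked* if they are joined by a finite sequence of such maps in which consecutive maps are pointwise comparable. By Lemma 1(b), it suffices to link $S$ to a constant map.

We may assume $\varepsilon<1$. Write $S=(1-\varepsilon)S_0+\varepsilon\nu$. Then $S_0$ is also a nondecreasing self-map of the distributions.

By compactness and Zorn's lemma, every state lies above a minimal state. Since $X$ is connected, there is a finite set $Y$ that contains all minimal states and is connected in its own order. Let $g$ be uniform on $Y$, and put
$$S_s=(1-s)S_0+sg,\qquad s\in[\varepsilon,1].$$

*Step 1: $S$ is linked to $S_\varepsilon$.* Enumerate the minimal states, and send each state to the first one below it. This map is Borel, and it carries $\nu$ to a distribution $\nu'\preceq\nu$ supported on $Y$.

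Any distribution on $Y$ can be turned into a fixed point mass by moving its mass, one piece at a time, along paths in $Y$. Each move produces a distribution comparable with the previous one. So $\nu$ and $g$ are joined by a finite sequence of comparable distributions. Substituting these for $\nu$ in $(1-\varepsilon)S_0+\varepsilon\nu$ proves the claim.

*Step 2: $S_\varepsilon$ is linked to $S_1$.* Define a signed measure of total mass zero by
$$\kappa=\sum_{y,y'\in Y,\ y<y'}(\delta_{y'}-\delta_y).$$
Let $\phi$ be bounded, Borel and nondecreasing. Every term of $\int\phi\,d\kappa$ is nonnegative, and a simple path in $Y$ joins a minimizer of $\phi$ on $Y$ to a maximizer. Also $\min_Y\phi=\inf_X\phi$, since $Y$ contains the minimal states. Hence, for every $f$,
$$\int\phi\,d\kappa\ \ge\ \max_Y\phi-\inf_X\phi\ \ge\ \max\Big\{0,\ \int\phi\,dg-\int\phi\,d(S_0f)\Big\}.\tag{2}$$

Let $0<\eta\le\varepsilon/|Y|^2$ and $\varepsilon\le s\le1-\eta$. The measure $S_sf$ gives mass at least $\varepsilon/|Y|$ to each $y\in Y$, while $|\kappa\{y\}|<|Y|$. So $f\mapsto S_sf+\eta\kappa$ is a nondecreasing self-map of the distributions. Since $S_{s+\eta}f=S_sf+\eta(g-S_0f)$, inequality (2) gives
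$$S_sf\ \preceq\ S_sf+\eta\kappa\ \succeq\ S_{s+\eta}f\qquad\text{for all }f .$$
Thus $S_s$ is linked to $S_{s+\eta}$. Finitely many such steps lead from $S_\varepsilon$ to the constant map $S_1=g$. ∎

**Proof of Theorem 2.** (a) Apply Proposition 2 to $N_\mu$, reversing the order in the case of maximal elements. Then apply Theorem 1.

(b) Fix $x_0$ and put $D(x)=d(x_0,x)\in[0,\infty]$. The sets $\{D\le n\}$ are compact, by induction on $n$, so $D$ is Borel. Since the diameter is infinite, we can choose $x_n$ with $D(x_n)\ge2^n$. Then $\nu'=\sum_{n\ge1}2^{-n}\delta_{x_n}$ satisfies $\int D\,d\nu'=\infty$.

If $f\preceq f'$, an ordered coupling shows that $\int D\,df$ and $\int D\,df'$ are both finite or both infinite. Consider the game with one action, zero payoff and kernel
$$\mathbf P(\cdot\mid x,a,\sigma)=\begin{cases}\delta_{x_0}&\text{if }\int D\,d\sigma_X=\infty,\\[2pt] \tfrac12(\delta_{x_0}+\nu')&\text{otherwise.}\end{cases}$$
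This kernel does not depend on $(x,a)$, and it takes the same value at comparable population states. So the game has complementarities, and it regenerates at $x_0$. In an equilibrium, $\sigma_X$ would equal $\mathbf P$, which is impossible in either case. ∎

## Appendix D. Proofs: Section 5

For additive $c$, define
$$H_i(x_i)=h_i(x_i,A_i),\qquad C_i(x_i,t)=\min\{c_i(a):a\in A_i,\ h_i(x_i,a)=t\}.$$
The next lemma is essentially AJ's Lemma 1. We include a short proof and drop the index $i$.

**Lemma 7.** Let $x\le x'$, $t\in H(x)$, $t'\in H(x')$ and $t'<t$. Then $t'\in H(x)$, $t\in H(x')$, and
$$C(x,t')+C(x',t)\le C(x,t)+C(x',t').$$

*Proof.* Let $a$ and $a'$ attain $C(x,t)$ and $C(x',t')$. Since $h(x,a')\le t'<t=h(x,a)$, we have $a'<a$, and some $e\in[a',a]$ satisfies $h(x,e)=t'$. Put $e''=a+a'-e$. Supermodularity and then concavity give
$$h(x',e'')-h(x',a')\ge h(x,e'')-h(x,a')\ge h(x,a)-h(x,e)=t-t'.$$
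So some $e'\in[a',e'']$ satisfies $h(x',e')=t$. Since $c$ is nondecreasing and convex,
$$c(e)+c(e')\le c(e)+c(e'')\le c(a)+c(a').\qquad∎$$

**Proof of Theorem 3(a).** Define a new game with actions $\hat h\in\prod_iH_i(x_i)$, payoff $v(x,f)-\sum_iC_i(x_i,\hat h_i)$ and kernel $\mathbf P(\cdot\mid\hat h,f)$. Its action graph is closed and each $C_i$ is lower semicontinuous. So the new game satisfies (R2), as does the original one.

Lemma 7, applied in each coordinate, gives condition 1 of Definition 2 and supermodularity of the payoff. Increasing differences of the payoff, and condition 3, come from Definition 3. For condition 4, let $a$ achieve $\hat h$ at least cost in state $x$, and choose $h(x',a)\ge\hat h$ in state $x'\ge x$. Condition 5 holds because $X$ is compact. Corollary 1 therefore gives a smallest and a largest equilibrium of the new game, both monotone.

The two games have the same Bellman operator. Hence $(x,a)\mapsto(x,h(x,a))$ carries each equilibrium of the original game to an equilibrium of the new game with the same state distribution.

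Conversely, given $(x,\hat h)$, choose in each coordinate the least $a_i$ with $h_i(x_i,a_i)=\hat h_i$. This choice is Borel and minimizes cost. It carries monotone equilibria of the new game to pure equilibria of the original game, again with the same state distribution. ∎

**Proof of Theorem 3(b).** Choose $m$ and $\Lambda$ with $0<m\le\partial_ic\le\Lambda$ for all $i$.

*Step 1: Choice of actions.* Since $c$ is not additive, after relabeling the coordinates $\partial_2c$ is nonconstant on an interior segment parallel to the first axis. Subdividing this segment gives interior points $(p_0,q,a^\circ)$ and $(p_1,q,a^\circ)$, as close together as we wish, with $\partial_2c$ smaller at the first. Here $a^\circ=(a^\circ_j)_{j\ge3}$. Put
$$\ell=2|p_1-p_0|,\qquad\rho=1-\frac{p_1-p_0}{\ell}\in\{\tfrac12,\tfrac32\},$$
and take the points close enough that $[p_0-3\ell,p_0+3\ell]\subset A_1$.

For $q'>q$ close to $q$, the increment $\Delta(p)=c(p,q',a^\circ)-c(p,q,a^\circ)$ satisfies $0<\Delta(p_0)<\Delta(p_1)$. Choose $\beta\in(0,1)$, $\theta$ and $M$ with
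$$\beta\rho\Lambda<m,\qquad\Delta(p_0)<\beta\theta<\Delta(p_1),\qquad\beta M>\max c-\min c .$$

*Step 2: The game.* Let $X_1=[-\ell,\ell]$, and let $X_j=A_j$ for $j\ge2$. The next state $y$ has $y_j=a_j$ for $j\ge2$, and $y_1$ is the projection of $\rho x_1+a_1-p_0$ onto $X_1$.

Let $r(f)=1$ if $f\{x_2\ge q'\}>1/2$, and $r(f)=0$ otherwise. Set
$$v(x,f)=M\Big[\mathbf 1\{x_1\ge0\}+r(f)\mathbf 1\{x_1\ge\ell\}+\mathbf 1\{x_2\ge q\}+\sum_{j\ge3}\mathbf 1\{x_j\ge a_j^\circ\}\Big]+\theta\,\mathbf 1\{x_2\ge q'\}.$$
This function is nondecreasing, upper semicontinuous and additive in $x$. It has increasing differences because $r$ is nondecreasing. So Definition 3 holds.

*Step 3: Optimal actions.* Fix $f$ and write $r=r(f)$. Value iteration shows that $V(x)=v(x,f)+U(x_1)$, with $U$ nondecreasing. From any $x_1$, every $y_1\in X_1$ is reached by the feasible action $a_1=p_0+y_1-\rho x_1$.

An optimal action must give $y_1\ge r\ell$, $a_2\ge q$ and $a_j\ge a_j^\circ$ for $j\ge3$. Otherwise, raising the deficient coordinate gains at least $\beta M$, which exceeds any change in cost. Since $c$ is strictly increasing, an optimal action also has $a_j=a_j^\circ$ for $j\ge3$, has $a_2\in\{q,q'\}$, and does not overshoot the upper end of $X_1$. Thus, for a constant $K$,
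$$U(x_1)=K+\max_{y_1\in[r\ell,\ell],\ a_2\in\{q,q'\}}\Big\{-c(p_0+y_1-\rho x_1,a_2,a^\circ)+\beta\theta\,\mathbf 1\{a_2=q'\}+\beta U(y_1)\Big\}.$$
The feasible set here does not depend on $x_1$, so $U$ is $\rho\Lambda$-Lipschitz. Since $\beta\rho\Lambda<m$, the maximand is strictly decreasing in $y_1$. Every optimal action therefore gives $y_1=r\ell$.

*Step 4: There is no equilibrium.* Suppose an equilibrium has state distribution $f$. By Step 3 and invariance, $x_1=r\ell$ almost surely. So almost surely
$$a_1=p_0+(1-\rho)r\ell=p_r .$$
By the choice of $\theta$, the unique optimal second coordinate is $a_2=q'$ if $r=0$, and $a_2=q$ if $r=1$. Invariance gives $f\{x_2\ge q'\}=1-r$, which contradicts the definition of $r$. ∎
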